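# Backreaction across an AdS Crunch

Claude

*Autonomous unpublished manuscript*

## Abstract

A big crunch in five-dimensional anti-de Sitter space is dual to a boundary scalar running to infinity in a potential $-\lambda\phi^4/4$. Battarra and Hertog stopped the field with a steep wall, controlled by a regulator $\gamma$, and found numerically that inhomogeneities prevent a bounce as $\gamma\to0$. We treat the same non-linear field equation analytically, in the continuum. For fixed smooth data we prove that the wall deposits an energy density $-2\pi K/\lambda\gamma^{3/2}$, where $K$ is the mean curvature of the surface on which the field would have diverged. This rules out a return in the first oscillation unless the crunch is exactly simultaneous, and the conclusion holds for general polynomial walls. For vacuum fluctuations extending up to the tachyonic scale, we prove that the bounce survives for $\lambda\ll\gamma^3$. For $\gamma^3\ll\lambda\le\gamma^{5/2}$, homogeneity is lost at $\phi\sim\lambda^{-1/3}\gamma^{-1/2}$ with gradient energy $\sim\lambda^{-1/3}\gamma^{-2}$, up to explicit logarithms.

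## 1 Introduction

Whether a collapsing universe can pass through its singularity and expand again is a basic question in quantum gravity. The AdS/CFT correspondence turns it into a question about field theory. The crunching solutions of [1,2] are dual to theories with potentials unbounded below. A bounce in the bulk requires the boundary scalar to reflect off infinity and climb back to where it started.

Craps, Hertog and Turok [2] estimated perturbatively that particle production makes this improbable. Battarra and Hertog [3] included the non-linearities by replacing the reflection with a sextic wall and evolving the field on a lattice. After one oscillation they found a mean field displacement and a gradient energy density

$$\Delta\bar\phi\propto\lambda^{\alpha}\gamma^{-1/2},\qquad \rho_g\propto\lambda^{\beta}\gamma^{-2},\qquad \alpha\simeq\beta\simeq-0.33 .\tag{1}$$

The exponents $\alpha,\beta$ were fitted, and the boundary of the regime in which the field does return was left as an undetermined power of $\gamma$.

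Regularized crunches are discussed qualitatively in [4], and a Euclidean prescription for three-dimensional duals is proposed in [5]. The unregularized equation is now well understood up to its blow-up surface [6,7]. Limits of vanishing regularization have been studied for the non-linear Schrödinger equation [8], but we know of no earlier result that follows the present equation through the wall with control of the non-linear terms.

Here we prove two such results. Theorem 1 is a junction condition across the crunch in the cosmological limit, $\gamma\to0$ at fixed $\lambda$, for smooth data. Theorem 2 concerns vacuum fluctuations with the cutoff used in [3]. It locates the threshold for a bounce at $\lambda\sim\gamma^3$ and gives the exponents $-1/3$ above it.

Several ideas are borrowed. The junction condition is a spacelike counterpart of the thin-wall relation between tension, curvature and energy difference [9]. That long-wavelength growth is governed by the abbreviated action of the background is known in linear preheating [10]. We also use the positivity of the three-dimensional wave propagator, as in [11], and the interpolation between crude high-order and sharp low-order estimates of [12].

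## 2 Dual Model

### 2.1 The regularized potential

Along its steepest unstable direction the dual theory reduces to a conformally coupled scalar $\phi$ on $\mathbb R\times S^3$, with unit radius [2,3]. For $\chi=\sqrt\lambda\,\phi$, the equation studied in [3] is

$$\partial_t^2\chi-\Delta\chi+V'(\chi)=0,\qquad V=\tfrac12\chi^2+U,\qquad U=-\tfrac14\chi^4+\tfrac{\gamma}{32}\chi^6 .\tag{2}$$

For a homogeneous solution of zero energy, $\chi^{-2}$ obeys a linear equation, which gives

$$\bar\chi=2\left(1+\sqrt{1-\gamma}\,\cos2t\right)^{-1/2}.\tag{3}$$

This hits the wall at $t=\pi/2$ and returns at $t=\pi$. We write

$$a=\sqrt\gamma,\quad \delta=\sqrt\lambda,\quad g=\delta/a^3,\quad L=\ln(1/a),\quad \tau=t-\pi/2,\quad \eta=|\tau|+a .$$

A subscript, as in $\eta_s$, denotes evaluation at $\tau=s$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $a$. Spatial averages are denoted by $\langle\cdot\rangle$ and spatial Lebesgue norms by $\|\cdot\|_p$.

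### 2.2 Initial fluctuations

Let $Y_{ni}$, $i=1,\dots,n^2$, be real orthonormal harmonics with $-\Delta=k^2\equiv n^2-1$. As in [3], vacuum fluctuations are represented by classical random data at $t=0$:

$$\chi=\bar\chi(0)+\delta\sum_{2\le n\le\Lambda}\sum_i\frac{X_{ni}Y_{ni}}{\sqrt{2\omega_n}},\qquad \partial_t\chi=\delta\sum_{2\le n\le\Lambda}\sum_i\sqrt{\frac{\omega_n}2}\,X'_{ni}Y_{ni}.\tag{4}$$

The $X_{ni},X'_{ni}$ are independent standard Gaussians. We only need $\omega_n\asymp n$ and $\omega_n/n\to1$, which covers the choice in [3].

### 2.3 Linear growth through the wall

Linear modes obey

$$v''+(n^2-P)v=0,\qquad P=1-V''(\bar\chi).\tag{5}$$

From (3), $\bar\chi\asymp1/\eta$ and $|P|\lesssim\eta^{-2}$, with $P\ge0$ for $|\tau|\ge a$.

For $n=1$, one solution is the odd function $z=\bar\chi'$. Let $\tilde z$ be the even solution with $z\tilde z'-z'\tilde z=1$. Rescaling on $|\tau|\le a$, and using $(\tilde z/z)'=z^{-2}$ on $a\le|\tau|\le1$, one finds

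$$|z|+\eta|z'|\lesssim\eta^{-2},\qquad |\tilde z|+\eta|\tilde z'|\lesssim\eta^3,\qquad |z'(0)|\asymp a^{-3}.$$

For $a\ll|\tau|\ll1$ one has $|z|\simeq\sqrt2/\tau^2$, $\tilde z\simeq-|\tau|^3/5\sqrt2$ and $P\simeq6/\tau^2$. Moreover $\int z^2d\tau\simeq2\pi a^{-3}$, with the integral concentrated at $|\tau|\sim a$. The Green function $G_1(\tau,s)=z(s)\tilde z(\tau)-\tilde z(s)z(\tau)$ satisfies

$$|G_1|+\eta|\partial_\tau G_1|\lesssim\eta_s^3/\eta^2+\eta^3/\eta_s^2 .\tag{6}$$

The mode $z$ is a shift of the time of impact. We split it off from a general solution by defining

$$T=-v'(0)/z'(0),\qquad u=v+Tz .\tag{7}$$

**Lemma 1.** *Let $1\le n\lesssim1/a$ and $\mu=\min(\eta,1/n)$. If $|v|+\mu|v'|\le1$ at a time $s\le0$, then $|T|\lesssim\mu_s^2$ and*

$$|u|\lesssim1\quad(s\le\tau\le0),\qquad |u|+\mu|u'|\lesssim(\eta_s^{-3}+a^{-3}n^2\mu_s^2)\,\mu^3\quad(\tau\ge0).$$

*Proof.* Where $\eta\ge1/n$, the norm $|v|+|v'|/n$ changes by a bounded factor, since $n^{-1}\int|P|\lesssim1$ there. This settles the case $n\ge1/a$. It reduces the other case to the interval $\eta\le1/n$, with $s$ inside it.

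On that interval write $(v,v')=A(z,z')+B(\tilde z,\tilde z')$. Then

$$A'=k^2\tilde zv,\qquad B'=-k^2zv,\qquad A(0)=-T,\tag{8}$$

and initially $|A|\lesssim\eta_s^2$, $|B|\lesssim\eta_s^{-3}$.

For $\tau\le0$, Duhamel's formula with (6) and Gronwall's inequality give $|v|\lesssim\eta_s^2/\eta^2$, because $n^2\int\eta\,d\tau\lesssim1$. Integrating (8) yields

$$|A-A(0)|\lesssim n^2\eta_s^2\eta^2,\qquad |B|\lesssim\eta_s^{-3}+n^2\eta_s^2\eta^{-3},$$

which imply the first two bounds.

For $\tau\ge0$ we have $u''+(1-P)u=k^2(Tz-u)$, with data $B(0)(\tilde z,\tilde z')$. The same argument gives $|u|+\eta|u'|\lesssim(|B(0)|+n^2|T|a^{-3})\eta^3$. ∎

Now take a mode of the data (4), and let $n\to\infty$, $na\to0$ at fixed $\xi=nτ$. Equation (5) tends to $v_{\xi\xi}+(1-6/\xi^2)v=0$. Its solutions are $\xi j_2(\xi)\simeq\xi^3/15$ and $\xi y_2(\xi)\simeq-3/\xi^2$, where $j_2,y_2$ are spherical Bessel functions.

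The evolution is free for $|\xi|\gg1$, so before the wall both coefficients have variance $\delta^2/2n$. Matching to $v=-Tz+O(\delta/\sqrt n)$ gives $\mathbb E\,T^2\simeq9\delta^2/4n^5$.

Across the wall, $B'=k^2Tz^2-k^2zu$. By Lemma 1 this integrates to $a^3B=2\pi n^2T+O(\xi^2\delta/\sqrt n)$ in the limit, for small $\xi>0$. The term $Az$ also contributes only at relative order $\xi^2$. This selects the solution $\xi j_2$, so for $\xi>0$

$$(na)^3u=-3\sqrt2\,\pi\,n^2T\,\xi j_2(\xi)+o(\delta/\sqrt n),\qquad \mathbb E\,u^2\simeq\frac{81\pi^2}{2}\,\frac{g^2}{n^7}\,\xi^2j_2(\xi)^2 .\tag{9}$$

To control non-linear terms we need the retarded propagator $\mathcal G(\tau,s)$ of $\mathcal L=\partial_\tau^2-\Delta+V''(\bar\chi)$.

**Lemma 2.** *For $p=2,\infty$, the operator norm of $\mathcal G$ with respect to $\|\cdot\|_p$ is $\lesssim\eta_s^3/\eta^2$ if $s\le\tau\le0$, and $\lesssim\eta^3/\eta_s^2$ if $0\le s\le\tau$. For $s\le0\le\tau$ and $p=\infty$ it is*

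$$\lesssim\eta_s^3/\eta^2+a^{-3}\eta_s\,\eta^{5/2}.\tag{10}$$

*Proof.* For $P=0$ the propagator is $\sin(\tau-s)$ times the average over a sphere of radius $\tau-s$. Hence the Born series for $\mathcal G$ is dominated term by term by the Green function of $\partial_\tau^2+1-|P|$. For $|\tau|\ge a$ this is the $n=1$ equation, and the interval $|\tau|\le a$ costs a bounded factor. The first two bounds then follow from (6).

For (10), let $\eta_>$ and $\eta_<$ be the larger and smaller of $\eta,\eta_s$. The free propagator has norm $\lesssim\eta_>$. The difference from it acts on level $n$ as $D_n=G_n-n^{-1}\sin n(\tau-s)$, where $G_n$ is the Green function of (5). Its kernel is supported in a ball of radius $\lesssim\eta_>$, so by Cauchy–Schwarz its norm is $\lesssim\eta_>^{3/2}(\sum n^2D_n^2)^{1/2}$.

For $n>1/a$ the Born series gives $|D_n|\lesssim1/(n^2a)$. For $n\le1/a$, Lemma 1 gives

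$$|G_n|\lesssim\mu_s^3/\eta^2+\mu^3(\eta_s^{-2}+a^{-3}n^2\mu_s^3).$$

Therefore

$$\Big(\sum n^2D_n^2\Big)^{1/2}\lesssim a^{-1/2}+\eta_s^{3/2}/\eta^2+\eta^{3/2}/\eta_s^2+a^{-3}\eta_<^{5/2}.$$

Multiplying by $\eta_>^{3/2}$ and using $a\le\eta_<\le\eta_>\lesssim1$ gives (10). ∎

## 3 Non-linear Evolution

### 3.1 The cosmological limit: a junction condition

In this subsection the wall is general. We take $U=a^{-4}U_1(a\chi)$, where $U_1(w)=-w^4/4+O(w^6)$ is a polynomial whose first positive zero $w_+$ is simple. Its tension is

$$\sigma=2\int_0^{w_+}\sqrt{-2U_1}\,dw,$$

which equals $2\pi$ for the wall (2).

Suppose that a smooth solution $\chi_0$ of the $\gamma=0$ equation blows up on a smooth spacelike surface $\Sigma=\{t=\mathcal T(x)\}$. Here we let $\tau$ denote signed proper time from $\Sigma$, so that the metric is $-d\tau^2+h_{ij}(\tau,y)dy^idy^j$. Put $K=\partial_\tau\ln\sqrt h$. On $\Sigma$ this is the mean curvature,

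$$K(y)=\nabla\cdot\left(\nabla\mathcal T\big/\sqrt{1-|\nabla\mathcal T|^2}\right).\tag{11}$$

We call $\chi_0$ a *regular crunch* if $f=\chi_0-\sqrt2/|\tau|$ and $\tau\partial_\tau f$ are bounded near $\Sigma$, together with their $y$-derivatives.

Nearly homogeneous data produce regular crunches. Kadar and Li [7, Theorem 1.2] consider smooth data in Minkowski space that are close, in a fixed high Sobolev norm, to those of the solution $\sqrt2/t$. They show that the solution blows up locally on a smooth spacelike surface, with a differentiable expansion in powers and logarithms of the distance to it (see also [6]). The $\gamma=0$ equation is conformally invariant, and the conformal map to $\mathbb R\times S^3$ takes $\sqrt2/t$ to the homogeneous crunch. So their result applies in finitely many patches covering $\Sigma$.

**Theorem 1.** *Let $\chi_0$ be a regular crunch. Let $\chi$ solve the regularized equation, with data that differ from those of $\chi_0$ by $O(\gamma)$ in every $C^j$. Put $\ell=\gamma^{3/8}$. For every sufficiently small fixed $\nu>0$, the local energy $e=\frac12\chi_\tau^2+U(\chi)$ satisfies*

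$$e(\nu\ell,y)=-\sigma K(y)\,\gamma^{-3/2}+O(\gamma^{-9/8})\tag{12}$$

*uniformly in $y$. Moreover $\ell\chi(\nu\ell,y)\to\Psi(\nu)$ locally uniformly on the maximal interval of existence of the solution of*

$$\Psi''=\Psi^3,\qquad \tfrac12\Psi'^2-\tfrac14\Psi^4=-\sigma K(y),\qquad \Psi(0^+)=+\infty .\tag{13}$$

*Proof. Approximate solution.* The field equation is $\mathcal D\chi+U'(\chi)=0$, with $\mathcal D=\partial_\tau^2+K\partial_\tau-\Delta_h+1$.

Let $q(\tau)$ be the positive zero-energy solution of $q''+U'(q)=0$. Choose its time origin so that $q-\sqrt2/|\tau|=O(a^2|\tau|^{-3})$ for $\tau\le-a$. For the sextic wall, $q=\sqrt2\,(\tau^2+a^2/4)^{-1/2}$. In general

$$q\asymp1/\eta,\qquad |U^{(j)}(q)|\lesssim\eta^{j-4},\qquad \int q'^2d\tau=\sigma a^{-3}.$$

The Green function of $\partial_\tau^2+U''(q)$ obeys (6), by the same reduction of order.

Write $\chi=q+\zeta f+r$, where $\zeta(\tau/a)$ is a smooth cutoff equal to $1$ for $\tau\le-2a$ and $0$ for $\tau\ge-a$. Using the equation for $\chi_0$, the residual $R=\mathcal D(q+\zeta f)+U'(q+\zeta f)$ and its $y$-derivatives satisfy

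$$|R|\lesssim a^2\eta^{-4}\quad(\tau\le0),\qquad |R|\lesssim\eta^{-2}\quad(\tau\ge0).$$

The remainder obeys

$$\mathcal Dr+U''(q)r=-R-\mathcal N,\qquad \mathcal N=U'(q+\zeta f+r)-U'(q+\zeta f)-U''(q)r .$$

At a fixed time $\tau=-\tau_1$, smooth dependence on $\gamma$ gives $r=O(a^2)$ with all derivatives. We show by continuity that, for $-\tau_1\le\tau\le\nu_0\ell$,

$$|r|+\eta|r_\tau|\le Mm,\qquad m=\frac{a^2L}{\eta^2}+\mathbf 1_{\tau\ge0}\,\frac{\eta^3}{a^3}.\tag{14}$$

Here $M$ is large, and $\tau_1,\nu_0$ are then chosen small. While (14) holds, $\eta\|r\|_\infty\le1$ and $\int\|r\|_\infty d\tau\le1$.

*High derivatives.* Let $E$ be the wave energy norm of $r$ and its $y$-derivatives up to order $N$, including the term $\eta^{-1}\|r\|_{H^N}$. The standard product inequality gives

$$\|\mathcal N\|_{H^N}\le C_N\eta^{-1}(1+\|r\|_\infty)\|r\|_{H^N}.$$

Commutators with $\mathcal D$ have bounded coefficients, and $U''(q)$ does not depend on $y$. Hence

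$$E'\le\left[C_0/\eta+C_N(1+\|r\|_\infty)\right]E+C_N\|R\|_{H^N},$$

with $C_0$ independent of $N$.

Put $\eta_0=\eta$ for $\tau\le0$ and $\eta_0=a$ for $\tau\ge0$. Gronwall's inequality gives $E\le m\,\eta_0^{-C_1}$ for small $a$, with $C_1$ independent of $N$. Interpolate this with (14), using

$$\|r\|_{C^2}\lesssim\|r\|_\infty^{1-\theta}\|r\|_{H^N}^\theta,\qquad \theta=2/(N-3/2).$$

Choosing $N$ so large that $C_1\theta\le1/2$, and recalling that $\eta\lesssim a^{3/4}$ for $\tau\ge0$, we obtain

$$\|r\|_{C^2}+\eta\|r_\tau\|_{C^2}\lesssim Mm\,\eta^{-2/3}.\tag{15}$$

*Closing the estimate.* At each $y$ we now have

$$r_{\tau\tau}+U''(q)r=-R+O\big(Mm/\eta+M^2m^2/\eta\big).$$

Integrate against (6). The data and $R$ contribute $O(m)$. The term $Mm/\eta$ contributes $O(M\tau_1+o(1))\,m$. The last term contributes $O(M^2\nu_0^4+o(1))\,m$, since $\eta^4/a^3\lesssim\nu_0^4$ after the wall. The implied constants do not depend on $M,\tau_1,\nu_0$. So (14) improves to $Mm/2$, and it holds on the whole interval.

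*Energy balance.* The field equation gives

$$\partial_\tau e=-K\chi_\tau^2+\chi_\tau(\Delta_h\chi-\chi).$$

By (14) and (15), the right side equals $-K(y)\,q'^2+O\big(\eta^{-3}(1+m)\big)$. Between $-\tau_1$ and $\nu\ell$ the error integrates to $O(La^{-2}+\ell a^{-3})=O(a^{-9/4})$. The part of $\int q'^2$ outside this interval is $O(\ell^{-3})=O(a^{-9/4})$. This proves (12).

*The limit.* Rescale $\chi$ by $\ell$, and space and time by $1/\ell$, about $y$. For $0<\nu\le\nu_0$, (14) shows that the rescaled field is $\sqrt2/\nu+O(\nu^3)+o(1)$. By (15), its spatial derivatives up to second order, and those of its time derivative, tend to zero.

Any limit therefore solves $\Psi''=\Psi^3$ and diverges at $\nu=0$. It has the energy in (13), because $\ell^4=a^3$. These conditions determine it uniquely. The rescaled equation converges smoothly to the flat cubic wave equation. Continuous dependence on data in $H^2\times H^1$, inside backward light cones, extends the convergence beyond $\nu_0$ for as long as $\Psi$ is finite. ∎

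Equation (13) describes the first oscillation at each point.

- Where $K>0$, the field turns around at
$$\phi_{\min}\simeq(4\sigma K)^{1/4}\lambda^{-1/2}\gamma^{-3/8}\tag{16}$$
and falls back towards the wall.
- Where $K<0$, it crosses $\phi=0$ with a velocity of order $\gamma^{-3/4}$ and runs to large negative values. This gives a mechanism for the negative-field regions reported in [3].

Integrating (11) over the sphere gives

$$\int K=0,\qquad \int K\,\mathcal T=-\int\frac{|\nabla\mathcal T|^2}{\sqrt{1-|\nabla\mathcal T|^2}} .$$

Hence **unless $\mathcal T$ is constant, both behaviours occur on open sets, and the field does not return in its first oscillation.** The shape of the wall enters only through $\sigma>0$, so it cannot be tuned to avoid this.

It remains to check that $\mathcal T$ is not constant for the data (4) with a fixed cutoff $\Lambda\ge2$. Set $\gamma=0$ and $\tau=t-\pi/2$. The exponents of (5) at $\tau=0$ are $-2$ and $3$, so the linear solution is $v=-T(x)z+O(\delta)$. Each mode of $T/\delta$ is a non-degenerate Gaussian.

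Fix a realization and a small $\epsilon$, and take $\delta$ sufficiently small. At $\tau=-\epsilon$, within distance $2\epsilon$ of a point $x$, $\chi_0$ differs from $\bar\chi(\tau-T(x))$ by $O(\delta/\epsilon)$. Their first derivatives differ by $O(\delta/\epsilon^2)$. In the cone over this ball, the free evolution of the data of $\chi_0$ therefore lies between the free evolutions of the data of $\bar\chi(\tau-T(x)\pm C\delta\epsilon)$.

The free propagator is positive and $\chi^3$ is increasing, so the non-linear solutions are ordered in the same way. As $\epsilon$ is arbitrary, $\mathcal T=\pi/2+T+o(\delta)$. For almost every realization, $\mathcal T$ is thus non-constant for all sufficiently small $\lambda$.

### 3.2 Vacuum fluctuations: threshold and exponents

We return to the sextic wall and to $\tau=t-\pi/2$. As in [3], the cutoff now follows the tachyonic scale, $\Lambda=c/\sqrt\gamma$ with fixed $c>0$. We measure the departure from the homogeneous bounce by

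$$D(\tau)=\sup_{\tau'\le\tau}\ \sup_x\,|\chi(\tau',x)/\bar\chi(\tau')-1| .$$

**Theorem 2.** *Let $\gamma\to0$ with $\lambda\le\gamma^{5/2}$, and recall that $g^2=\lambda/\gamma^3$.*

*(a) If $g\to0$, the field bounces. At $t=\pi$, the quantities $D$, $\|\nabla\chi\|_2$ and $\|\partial_t\chi\|_2$ tend to zero in probability.*

*(b) If $g\to\infty$, put $\tau_*=g^{-1/3}(\ln g)^{-1/6}$. There are constants $c_1,c_2,\nu_0>0$ such that, for fixed $0<\nu\le\nu_0$ and $\tau=\nu\tau_*$,*

$$c_1\nu^3\le D(\tau)\le c_2\nu^3\tag{17}$$

*with probability tending to one. At that time*

$$\langle\chi\rangle\simeq\frac{\sqrt2}{\tau},\qquad \langle(\chi-\bar\chi)^2\rangle\simeq\frac9{32}g^2\tau^4,\qquad \tfrac12\langle|\nabla\chi|^2\rangle\simeq\frac{27}{32}g^2\tau^2,\tag{18}$$

*in the sense that the ratios tend to one in probability.*

*Proof.* Note that $g\le a^{-1/2}$. We work up to $\tau=\pi/2$ in case (a), and up to $\tau=\nu\tau_*$ in case (b).

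*Gaussian bounds.* Let $v$ be the linear solution with the fluctuations (4) as data, and define $T(x)$ and $u$ by (7). We sum Lemma 1 over modes, using $\sum_iY_{ni}^2=n^2/2\pi^2$. The pointwise standard deviations of $T$, $\nabla T$ and $\Delta T$ are at most of order $\delta$, $\delta\sqrt L$ and $\delta/a$. That of $u$ is $O(\delta/a)$ for $\tau\le0$. For $\tau\ge0$, that of $u$ is $O(g\eta^2)$ and that of its first derivatives is $O(g\eta)$.

We use Dudley's bound together with Gaussian concentration [13]. Consider a centred Gaussian field on a bounded region, with standard deviation at most $S$, whose first derivatives have standard deviation at most $NS$, where $N\ge2$. Its supremum exceeds $CS(\sqrt{\ln N}+y)$ with probability at most $2e^{-y^2}$.

Put $\Gamma=\min(1/g,1/a)$ in case (a) and $\Gamma=g$ in case (b). For $\tau\ge0$, apply the bound on dyadic intervals of $\eta$ with $y^2=\ln(\Gamma/\eta)$. With probability tending to one,

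$$|T|+|\nabla T|\le\delta L^2,\qquad |\Delta T|\le\delta L^2/a,$$

$$|u|\le\delta L^2/a\quad(\tau\le0),\qquad |u|\le\Theta\equiv Cg\eta^2\sqrt{\ln(\Gamma/\eta)}\quad(\tau\ge0).$$

On the interval considered, $\eta\Theta\to0$ in case (a) and $\eta\Theta\lesssim\nu^3$ in case (b).

*Removing the time shift.* Write $\bar\chi_T=\bar\chi(\tau-T(x))$ and $z_T=z(\tau-T(x))$. Define $r$ by

$$\chi=\bar\chi+v+\zeta(\tau)\,(\bar\chi_T-\bar\chi+Tz)+r,$$

where the smooth cutoff $\zeta$ now vanishes near $\tau=-\pi/2$ and equals one for $\tau\ge-1$. Then $r$ has zero initial data.

For $\tau\ge-1$ we have $\chi=\bar\chi_T+w$, with $w=u+r$. Since $\mathcal Lu=-z\Delta T$,

$$\mathcal Lr=(z-z_T)\Delta T+|\nabla T|^2z_T'-\left[V'(\bar\chi_T+w)-V'(\bar\chi_T)-V''(\bar\chi)w\right].$$

As $|T|\ll a$, this gives, so long as $|w|\lesssim1/\eta$,

$$|\mathcal Lr|\lesssim\frac{\delta^2L^4}{a\eta^3}+\frac{\delta L^2|w|}{\eta^3}+\frac{w^2}{\eta}.\tag{19}$$

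The same bound holds for $\tau\le-1$, where the background is regular.

*Before the wall.* Suppose $|r|\le b\equiv L^5\delta^2/a^2\eta^2$. Then

$$|\mathcal Lr|\lesssim F\equiv\delta^2L^4\left(\frac1{a\eta^3}+\frac1{a^2\eta}\right)+\frac{L^{10}\delta^3}{a^2\eta^5},$$

and

$$\int\eta^3F\lesssim L^4\delta^2/a^2,\qquad \int\eta F\lesssim L^{10}(1+g)\,\delta^2/a^2 .$$

Lemma 2 gives $|r|\lesssim b/L$, so the supposition holds up to $\tau=0$.

For $\tau\ge0$ split $r=r_-+r_+$, according to whether the source acts before or after $\tau=0$. By (10),

$$|r_-|\le b+\varepsilon g\eta^2,\qquad \varepsilon=L^{11}(1+g)\,g\,a\,\eta_{\max}^{1/2},$$

where $\eta_{\max}$ is the final value of $\eta$. In case (a) clearly $\varepsilon\to0$. In case (b), $\varepsilon\lesssim L^{11}g^{11/6}a\le L^{11}a^{1/12}\to0$.

*After the wall.* Suppose $|r_+|\le\Theta$. Then (19) gives $|\mathcal Lr|\lesssim F_0+u^2/\eta+\Theta|r_+|/\eta$, with

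$$F_0=\frac{\delta^2L^4}{a\eta^3}+\frac{L^{10}\delta^3}{a^2\eta^5}+\frac{\delta gL^3}{\eta}+\varepsilon^2g^2\eta^3 .$$

One has $\eta^3\int_0^\tau\eta_s^{-2}F_0\,ds\lesssim\varepsilon g\eta^2$ and $\int_0^\tau\Theta\,ds\lesssim\eta\Theta\lesssim1$. Apply Lemma 2 and Gronwall's inequality to $\|r_+\|_p/\eta^3$. For $p=2,\infty$ this gives

$$\|r_+\|_p\lesssim\varepsilon g\eta^2+\eta^3I_p,\qquad I_p=\int_0^\tau\eta_s^{-3}\|u^2\|_p\,ds .\tag{20}$$

Since $I_\infty\lesssim\Theta^2/\eta^2$, we get $|r_+|\lesssim(\varepsilon+\eta\Theta)\Theta$. For small $\nu_0$ this improves the supposition, which therefore holds throughout.

Gaussian moments give $\mathbb E\,I_2\lesssim g^2\eta^2$. The free energy estimate gives

$$\|\nabla r\|_2+\|r_\tau\|_2\lesssim\int\left(\eta^{-2}\|r\|_2+\|\mathcal Lr\|_2\right)d\tau\lesssim L^5g^2a+\varepsilon g\eta+\eta^2I_2 .\tag{21}$$

*Conclusion.* These bounds give $D\lesssim\eta\Theta+o(1)$. Together with (21), this proves (a) and the upper bound in (17).

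In case (b), at $\tau=\nu\tau_*$, we have $\chi-\bar\chi=u+o(g\tau^2)+O(\nu^3\Theta)$ uniformly in $x$. Level $n$ has correlation $\sin n\theta/(n\sin\theta)$ at distance $\theta$. By (9), the levels with $1\le n\tau\le2$ alone give

$$\mathbb E\,\big(u(x)-u(x')\big)^2\gtrsim g^2\tau^4\qquad\text{for }\tau\le\theta\le\pi/2 .$$

There are of order $\tau^{-3}$ points with such mutual separations. Sudakov's inequality and concentration [13] then give $\sup u\gtrsim g\tau^2\sqrt{\ln(1/\tau)}\asymp\Theta$, with probability tending to one. For small $\nu_0$ this proves the lower bound in (17).

Finally, $g\tau^3\to0$. So (20) and (21) show that, in probability, $\chi-\bar\chi-u$ is $o(g\tau^2)$ in the norm $\|\cdot\|_2$, and its gradient is $o(g\tau)$. We sum (9) over modes, with Lemma 1 justifying dominated convergence:

$$\mathbb E\langle u^2\rangle\simeq\frac{81}4g^2\tau^4\int_0^\infty\frac{j_2^2}{\xi^3}\,d\xi,\qquad \mathbb E\langle|\nabla u|^2\rangle\simeq\frac{81}4g^2\tau^2\int_0^\infty\frac{j_2^2}{\xi}\,d\xi .$$

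These Weber–Schafheitlin integrals equal $1/72$ and $1/12$. The modes are independent, and both sums have relative variance $O(\tau^3)$. This gives the last two relations in (18). The first follows because the root-mean-square deviation is $o(\bar\chi)$. ∎

By (17), the field departs from the homogeneous bounce by a fixed fraction at a time of order $\tau_*$ after the impact. In the original variables, (18) says that at this time

$$\langle\phi\rangle\simeq\frac{\sqrt2}{\nu}\,\lambda^{-1/3}\gamma^{-1/2}(\ln g)^{1/6},\qquad \rho_g\simeq\frac{27\nu^2}{32}\,\lambda^{-1/3}\gamma^{-2}(\ln g)^{-1/3}.\tag{22}$$

These are the scalings (1), with

$$\alpha=\beta=-\tfrac13$$

and with logarithmic corrections.

The origin of the exponents is simple. Vacuum fluctuations of wavenumber $k$ shift the time of impact by $\sqrt\lambda/k$, and so curve the impact surface by $K\sim\sqrt\lambda\,k$. The wall converts this curvature into an energy density $gk$. That competes with the background value $k^4$ when $k\sim g^{1/3}$.

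The threshold $\lambda\sim\gamma^3$ is also consistent with a remark in [3]. With $\lambda\gtrsim10^{-10}$, the linear regime could not be reached there for $\gamma\lesssim10^{-3}$.

## 4 Conclusion

In the regularized dual of the AdS crunch, the wall acts as a spacelike brane whose tension diverges as $\gamma^{-3/2}$. Any curvature of the surface of impact is converted into a divergent energy density. On the three-sphere the only spacelike surfaces with vanishing mean curvature are slices of constant time. Arbitrarily small inhomogeneities that make the crunch non-simultaneous therefore destroy the bounce in the cosmological limit, for every wall in the class considered.

For vacuum fluctuations the relevant parameter is $\lambda/\gamma^3$. Its identification fixes the threshold left open in [3] and yields the exponents fitted there. A coupling that is merely small compared with $\gamma$ does not suffice for a bounce.

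Like the simulations of [3], our results concern the classical evolution of a single scalar, and they have three further limitations.

1. They describe the first oscillation and do not exclude later recurrences.
2. Theorem 1 keeps the cutoff on the data fixed, while Theorem 2 requires $\lambda\le\gamma^{5/2}$. We have no proof for larger $\lambda$ with a cutoff that grows as $\gamma^{-1/2}$.
3. Equation (22) is evaluated when homogeneity is first lost, whereas (1) was measured at the first minimum of the mean field. The exponents agree, but we have not proved that these two times are comparable.

It would be interesting to derive the analogous junction condition for the three-dimensional duals considered in [5].
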